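\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{The least non-split prime and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R42; Secondary 11R44.}

\begin{abstract}
We give a short proof of Xiannan Li's bound for the least prime that fails to
split completely in a number field. The bound is uniform in the degree, and we
remove the $\epsilon$ from its exponent. The main step is one application of the
maximum modulus principle to the completed Dedekind zeta function divided by two
of its reflections. The argument needs no Hadamard product, Jensen formula,
explicit formula or convexity bound, and the zeros never appear.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical Background}
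How long can an initial run of quadratic residues modulo a prime $p$ be?
Vinogradov conjectured that its length is $O_\epsilon(p^\epsilon)$. By combining
his method with a new estimate for character sums, Burgess \cite{Bu} obtained the
exponent $\frac{1}{4\sqrt e}+\epsilon$. The run ends at the first prime which
fails to split in the quadratic field of discriminant $\pm p$, so the question
makes sense in any number field.

\subsection{Generalization to number fields}
Let $K$ have degree $l\geq 2$ and absolute discriminant $d_K$, and write $\N$ for
the first rational prime that is not completely split in $K$. For Galois $K$,
Murty \cite{Mu} proved that $\N\ll(\log d_K/l)^2$ under GRH. He also indicated an
unconditional bound of the shape $d_K^{1/(2(l-1))}$, and Vaaler and Voloch
\cite{VV} proved an explicit bound of that shape by the geometry of numbers.

Li \cite[Theorem 1]{Li} asymptotically halved this exponent. He showed for every
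$K$ that
\begin{equation}\label{eqnLi}
\N\ll_\epsilon d_K^{\frac{1+\epsilon}{4A(l-1)}},
\qquad\text{where}\quad
A=\sup_{\lambda>0}a(\lambda),\quad
a(\lambda)=\frac{1-\frac{l}{l-1}e^{-\lambda}}{\lambda}.
\end{equation}
Zaman \cite{Za} later replaced $A$ by a larger constant, by adding higher
derivatives of $\zeta_K'/\zeta_K$ to Li's method.

Very recently, following \cite{OAI}, preprints of Cureton and Thorner and of Liu
have announced a fixed zero-free half-plane for all Dedekind zeta functions (see
\cite{Liu} for both). Such a half-plane bounds $\N$ by a power of $\log d_K$. This
is much stronger than \eqref{eqnLi}, but it lies far deeper, and we make no use of
it. Our aim is to show how little is needed for \eqref{eqnLi}.

\subsection{On the constant $1/4$}
The difficulty in \eqref{eqnLi} is to prove, for $\sigma$ slightly larger than $1$
and uniformly in the degree, an inequality of the form
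\begin{equation}\label{eqnshape}
-\frac{\zeta_K'}{\zeta_K}(\sigma)\leq\frac{1}{\sigma-1}+c\log d_K+\text{error}
\end{equation}
with $c=\frac14$. Stark's positivity argument \cite{St}, based on the Hadamard
product, gives $c=\frac12$. Stechkin's comparison of the sum over zeros at two
abscissae \cite{Ste} gives $c=\frac12(1-\frac1{\sqrt5})$.

Li reaches $c=\frac14+o(1)$ in three stages. From the case $c=\frac12$ and an
extremal argument he bounds $\log\zeta_K$ just to the right of $1$. This yields a
convexity bound with controlled dependence on $l$. Both estimates are then
inserted into Heath-Brown's version of Jensen's formula \cite[Lemma 3.2]{HB},
where the zeros contribute with a favorable sign. Zaman quotes an inequality of
the same kind \cite[Proposition 3.1]{Za}.

We replace all three stages by one use of the maximum principle on a strip, a step
that the convexity bound alone already requires. Let $\xi$ be the completed zeta
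function. The quotient $\xi(s)/\xi(2\sigma-s)$ has modulus $1$ on the line
$\Re s=\sigma$, and its logarithmic derivative at $s=\sigma$ is \emph{twice} that
of $\xi$. This factor of two turns $\frac12$ into $\frac14$.

\subsection{Statement of Results}
In \S 2 we prove the following.

\begin{thm}\label{main}
For every number field $K$ of degree $l\geq2$, the least prime $\N$ that does not
split completely in $K$ satisfies
$$\N\ll d_K^{\frac{1}{4A(l-1)}},$$
with an absolute and effective implied constant. Here $A$ is as in \eqref{eqnLi},
and $1-\sqrt{\frac{2}{l-1}}\leq A\leq1$.
\end{thm}

This is \eqref{eqnLi} with $\epsilon=0$. Since $\log d_K\gg l$ by Minkowski's
bound, it also contains the more precise form
$\N\ll(\log d_K/l)^2\,d_K^{(1+o(1))/(4A(l-1))}$ given in \cite{Li}.

\begin{rmk}
Several ideas below are borrowed. The passage from \eqref{eqnshape} to $\N$ in
Lemma \ref{splitlem} is Li's \cite[Lemma 1]{Li}, and we reprove it in full.
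Comparing a function with its reflection is a classical device in the study of the
Erd\H{o}s--Lax inequality \cite{Lax,dB}, where the absence of zeros in a disc
similarly halves the constant in Bernstein's inequality. The use of a second
abscissa recalls \cite{Ste}, and Gaussian factors are familiar from the
Phragm\'en--Lindel\"of principle.
\end{rmk}

\begin{rmk}
Our contribution is the proof of Lemma \ref{quarterlem} rather than its statement.
The statement can also be extracted from the unconditional discriminant
inequalities of Odlyzko and Poitou \cite{Po,Od}, with the test function
$e^{-(\sigma-1)|x|}/\cosh(x/2)$. That route first needs Weil's explicit formula,
and then a maximum principle on the critical strip to control the sign of the sum
over zeros. We apply the maximum principle to the zeta function directly.
\end{rmk}

\subsection{Notation}
The constants implied by $O$ and $\ll$ are absolute and effective unless a
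subscript shows otherwise. In particular they do not depend on $l$. We write $r_1$
and $r_2$ for the numbers of real and complex places of $K$, so that
$l=r_1+2r_2$. As usual, $\Lambda$ is the von Mangoldt function,
$\psi=\Gamma'/\Gamma$, and $t=\Im s$.

\section{Working with the completed zeta function}

Besides the Euler product and basic complex analysis, we use two classical
results. The first is Mertens' estimate \cite[Theorem 2.7]{MV},
\begin{equation}\label{eqnMertens}
S(y):=\sum_{n<y}\frac{\Lambda(n)}{n}=\log y+O(1)\qquad(y\geq1).
\end{equation}
The second is Hecke's theorem (see \cite[\S 5.10]{IK}) that
$$\xi(s)=s(s-1)\left(\frac{d_K}{4^{r_2}\pi^l}\right)^{s/2}
\Gamma(s/2)^{r_1}\Gamma(s)^{r_2}\zeta_K(s)$$
is an entire function of order $1$ with $\xi(1-s)=\xi(s)$. Note that $\xi$ is
positive on $(1,\infty)$, and hence $\xi(\bar s)=\overline{\xi(s)}$.

For $\Re s>1$, the Euler product shows that $\xi(s)\neq0$ and that
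\begin{equation}\label{eqnlogdiff}
\frac{\xi'}{\xi}(s)=\frac12\log d_K+\frac1{s-1}
-\sum_{n\geq1}\frac{\Lambda_K(n)}{n^s}+G(s).
\end{equation}
Here $\Lambda_K(n)=\sum_{N(\mathfrak p)^m=n}\log N(\mathfrak p)$, and
$$G(s)=\frac1s-\frac12\log(4^{r_2}\pi^l)+\frac{r_1}{2}\psi(s/2)+r_2\psi(s).$$
We have $0\leq\Lambda_K(n)\leq l\Lambda(n)$, with equality on the right when $n$
is a power of a completely split prime. Plainly $G(\sigma)\ll l$ for
$1\leq\sigma\leq5$. Also $G'(s)\ll l$ for $\Re s\geq2$, because
$\psi'(z)=\sum_{k\geq0}(z+k)^{-2}$.

We begin by reducing the problem to an upper bound for the series in
\eqref{eqnlogdiff}. Observe first that for every $l\geq2$,
\begin{equation}\label{eqnAlower}
A\geq a(2)\geq\frac{1-2e^{-2}}{2}>\frac13.
\end{equation}

\begin{lemma}\label{splitlem}
Let $M\geq0$ be such that
$$\sum_{n\geq1}\frac{\Lambda_K(n)}{n^\sigma}\leq\frac1{\sigma-1}+M
\qquad(1<\sigma\leq2).$$
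Then $A(l-1)\log\N\leq M+O(l)$.
\end{lemma}

\begin{proof}
Take $x\geq2$ such that every prime $p<x$ splits completely. Partial summation and
\eqref{eqnMertens} give, uniformly for $\delta>0$,
$$\sum_{n<x}\frac{\Lambda_K(n)}{n^{1+\delta}}
=l\left(\frac{S(x)}{x^{\delta}}+\delta\int_1^x\frac{S(y)}{y^{1+\delta}}\,dy\right)
=l\,\frac{1-x^{-\delta}}{\delta}+O(l).$$
Since $\Lambda_K\geq0$, the hypothesis with $\sigma=1+\delta$ yields
$$\frac{l-1-lx^{-\delta}}{\delta}\leq M+O(l)$$
for $0<\delta\leq1$. The same holds for $\delta>1$, as the left side is then less
than $l$. When $\delta=\lambda/\log x$, the left side equals
$(l-1)a(\lambda)\log x$. Taking the supremum over $\lambda>0$, we find that
$A(l-1)\log x\leq M+O(l)$. In particular $\N$ exists, and we may take $x=\N$.
\end{proof}

To find a good value of $M$ we need just one estimate for $\xi$, well inside the
region of absolute convergence. It holds because the discriminant disappears when
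\eqref{eqnlogdiff} is differentiated.

\begin{lemma}\label{taylorlem}
There is an absolute constant $C>0$ such that
$$|\xi(\tau+it)|\geq\xi(\tau)e^{-Clt^2}\qquad(\tau\geq2,\ t\in\mathbb R).$$
\end{lemma}

\begin{proof}
The function $h(t)=\log|\xi(\tau+it)|$ is smooth and even, so $h'(0)=0$. By
\eqref{eqnlogdiff}, with $s=\tau+it$,
$$|h''(t)|\leq\left|\left(\frac{\xi'}{\xi}\right)'(s)\right|
\leq1+l\sum_{n\geq1}\frac{\Lambda(n)\log n}{n^2}+|G'(s)|\leq2Cl$$
for a suitable absolute $C$. Taylor's theorem now gives $h(t)\geq h(0)-Clt^2$.
\end{proof}

We come to the main step. Starting from $\xi(s)/\xi(2\sigma-s)$, we divide by one
more factor to restore the symmetry $s\mapsto1-s$. On the line $\Re s=\sigma$ this
factor is controlled by Lemma \ref{taylorlem}, so a Gaussian compensates for it.

\begin{lemma}\label{quarterlem}
Uniformly for $1<\sigma\leq2$, we have
$$\sum_{n\geq1}\frac{\Lambda_K(n)}{n^\sigma}
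\leq\frac1{\sigma-1}+\frac14\log d_K+O(l).$$
\end{lemma}

\begin{proof}
Fix $\sigma$ and put $\tau=3\sigma-1$, so that $2<\tau\leq5$. With $C$ as in Lemma
\ref{taylorlem}, consider
$$H(s)=\frac{\xi(s)\,e^{Cls(s-1)}}{\xi(2\sigma-s)\,\xi(2\sigma-1+s)}
\qquad\text{on the strip }1-\sigma\leq\Re s\leq\sigma.$$
The functional equation gives $H(1-s)=H(s)$.

Both arguments in the denominator have real part in $[\sigma,\tau]$. There $\xi$
does not vanish, and $|1/\zeta_K|\leq\zeta_K(\sigma)$, by the Euler product. Thus
$H$ is holomorphic on the closed strip. Since $\xi$ and $1/\Gamma$ are entire of
order $1$, we also have $H(s)\ll_{K,\sigma}\exp(|t|^{3/2}-Clt^2)$ in the strip. We
use this only to see that $H(s)\to0$ uniformly as $|t|\to\infty$.

If $s=\sigma+it$, then $2\sigma-s=\bar s$, and so $|\xi(2\sigma-s)|=|\xi(s)|$.
Hence by Lemma \ref{taylorlem},
$$|H(\sigma+it)|=\frac{e^{Cl\sigma(\sigma-1)}e^{-Clt^2}}{|\xi(\tau+it)|}
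\leq\frac{e^{Cl\sigma(\sigma-1)}}{\xi(\tau)}=H(\sigma).$$
By symmetry the same bound holds on the line $\Re s=1-\sigma$, and by the maximum
modulus principle it holds throughout the strip.

In particular $H$, which is real on $[1-\sigma,\sigma]$, attains its maximum over
this interval at the right endpoint. Therefore $H'(\sigma)\geq0$, and as
$H(\sigma)>0$,
$$0\leq\frac{H'}{H}(\sigma)
=2\,\frac{\xi'}{\xi}(\sigma)-\frac{\xi'}{\xi}(\tau)+Cl(2\sigma-1).$$
Since $2<\tau\leq5$, we know from \eqref{eqnlogdiff} that
$\frac{\xi'}{\xi}(\tau)=\frac12\log d_K+O(l)$. Consequently
$$\frac{\xi'}{\xi}(\sigma)\geq\frac14\log d_K-O(l).$$
Inserting this into \eqref{eqnlogdiff} at $s=\sigma$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{quarterlem}, we may apply Lemma \ref{splitlem} with
$M=\frac14\log d_K+O(l)$. Since $A(l-1)\geq l/6$ by \eqref{eqnAlower}, we obtain
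$$\log\N\leq\frac{\log d_K}{4A(l-1)}+O(1),$$
which is the bound claimed.

Finally we estimate $A$, as in \cite{Li}. Write
$$a(\lambda)=\frac{1-e^{-\lambda}}{\lambda}-\frac{e^{-\lambda}}{(l-1)\lambda}.$$
From $\lambda-\lambda^2/2\leq1-e^{-\lambda}\leq\lambda$ we get
$$1-\frac\lambda2-\frac1{(l-1)\lambda}\leq a(\lambda)\leq1\qquad(\lambda>0).$$
Thus $A\leq1$, and the choice $\lambda=\sqrt{2/(l-1)}$ gives
$A\geq1-\sqrt{2/(l-1)}$. \qed

\end{document}
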